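\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfa}{{\boldsymbol a}}
\newcommand{\bfb}{{\boldsymbol b}}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfe}{{\boldsymbol e}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfz}{{\boldsymbol z}}
\newcommand{\bfphi}{{\boldsymbol \phi}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
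\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{A Sharp Computational Threshold for Structured Approximation of Toeplitz Matrices and Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how far apart the frequencies of a Toeplitz matrix or an exponential sum must be for it to be recovered from noisy data both efficiently and optimally. Fannjiang and Li showed that if the $r$ frequencies of a Toeplitz matrix $T\in\C^{n\times n}$ are $8\pi/n$ apart, then a Toeplitz matrix with $r$ frequencies and error $O(\|E\|_2)$ can be computed from $T+E$. Exhaustive search attains this error at every separation. We prove that efficient algorithms meet a sharp threshold at $2\pi/n$. Above it, the optimal error is attained in polynomial time. Below it, under the Exponential Time Hypothesis, no algorithm running in time $n^{o(\log n/\log\log n)}$ attains even the error $r^\gamma\|E\|_2$ with $r+r^\gamma$ real frequencies, where $\gamma>0$ is an absolute constant. This holds for positive and nearly equal amplitudes and polynomially small noise. For exponential sums with $N$ samples, the threshold is $4\pi/N$. Under the same hypothesis, we show that the nearest rank-$r$ Toeplitz or Hankel matrix in the spectral norm cannot be approximated within a factor $r^\gamma$ in polynomial time. The proofs rest on a transference between Toeplitz approximation and rational approximation on a finite set.
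\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many signals are determined by a short list of frequencies $\bfx=\{x_k\}_{k=1}^r\subseteq\T:=\R/2\pi\Z$ and amplitudes $\bfa\in\C^r$. These parameters define an exponential sum, a Fourier matrix and a Toeplitz matrix,
\[
f(t)=\sum_{k=1}^r a_ke^{itx_k},\qquad
\Phi_n(\bfx)=\big[e^{ijx_k}\big]_{0\le j<n;\,1\le k\le r},\qquad
T(\bfx,\bfa)=\Phi_n(\bfx)\diag(\bfa)\Phi_n(\bfx)^*.
\]
Let $\Delta(\bfx)$ be the smallest distance in $\T$ between two of the frequencies. As in \cite{FL}, we work with the parameter sets
\[
\calP(h,r):=\big\{(\bfx,\bfa)\colon |\bfx|=r,\ \Delta(\bfx)\ge h,\ 1\le|a_k|\le10\text{ for all }k\big\}.
\]
We consider three problems in which the output must keep this structure.

\begin{enumerate}
\item In \emph{Toeplitz matrix recovery}, we observe $M=T(\bfx,\bfa)+E$, where $E$ is arbitrary. The task is to approximate $T(\bfx,\bfa)$ by a Toeplitz matrix with $r$ frequencies.

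\item In \emph{exponential sum recovery}, we observe $\tilde y_j=f(j)+z_j$ for $0\le j<N$, where $\bfz$ is arbitrary. The task is to approximate $f$ by an exponential sum with $r$ terms.

\item In \emph{structured low-rank approximation}, there is no model. Given a Toeplitz or Hankel matrix $M$, the task is to find the nearest matrix of the same type with rank at most $r$.
\end{enumerate}

Fannjiang and Li \cite{FL} solved the first two problems for small noise when $\Delta(\bfx)\ge8\pi/n$ and $\Delta(\bfx)\ge16\pi/N$, respectively. Their algorithms run in polynomial time and have the minimax optimal errors $O(\|E\|_2)$ and $O(\|\bfz\|_2)$. They named the relaxation of the separation condition as an important open direction.

Lack of information is no obstacle in that direction. The set $\calP(h,r)$ is compact, so some model in it is nearest to the data. By the triangle inequality, this model has error at most $2\|E\|_2$ or $2\|\bfz\|_2$, however small $h$ is. The question is whether a comparable model can be found efficiently. We show that the answer changes abruptly at an explicit value of $h$.

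\subsection{Notation}

The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_{\rm F}$, and $A^\dagger$ is the pseudoinverse of $A$. For a Toeplitz matrix $G=[g_{a-b}]_{0\le a,b<n}$ we also use the \emph{sample norm}
\[
\|G\|_{\rm s}:=\Big(n\sum_{|l|<n}|g_l|^2\Big)^{1/2},\qquad\text{which satisfies}\qquad \|G\|_2\le\|G\|_{\rm F}\le\|G\|_{\rm s}.
\]
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. A rational function has degree at most $k$ if it is a quotient of polynomials of degree at most $k$. The Cayley transform
\[
\chi(w):=\frac{1+iw}{1-iw}
\]
maps the upper half-plane onto the unit disk. On $|w|\le1/2$ it is bi-Lipschitz with absolute constants, and $1/2\le|\chi(w)|\le2$ for $|w|\le1/3$.

\section{Main results and contributions}

Our lower bounds assume the Exponential Time Hypothesis (ETH), recalled in Section~\ref{sec:model}. Call an algorithm \emph{fast} if it runs in time $n^{o(\log n/\log\log n)}$ on inputs of dimension $n$. Every polynomial-time algorithm is fast. Throughout, $\gamma>0$ is an absolute constant.

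\begin{enumerate}
\item (Toeplitz matrices) Let $\Delta(\bfx)\ge2\pi\beta/n$. If $\beta>1$, the error $O(\|E\|_2)$ is attained in polynomial time. If $\beta<1$, no fast algorithm returns a Toeplitz matrix $\tilde T$ with at most $r+r^\gamma$ frequencies and
\[
\|\tilde T-T\|_2\le r^\gamma\|E\|_{\rm F}.
\]
This rules out a factor $r^\gamma$ in the spectral norm and in the Frobenius norm at once. It also applies if $\tilde T$ may be any Hermitian Toeplitz matrix of rank at most $r+r^\gamma$. See Theorem~\ref{thm:toeplitz}.

\item (Exponential sums) Let $\Delta(\bfx)\ge4\pi\beta/N$. If $\beta>1$, the error $O(\|\bfz\|_2)$ is attained in polynomial time. If $\beta<1$, no fast algorithm attains the error $r^\gamma\|\bfz\|_2$ with $r+r^\gamma$ terms. See Theorem~\ref{thm:sums}.

\item (Structured low-rank approximation) No fast algorithm solves the third problem within a factor $r^\gamma$ in the spectral norm. This holds for real inputs, even if the output may be any complex Toeplitz or Hankel matrix of rank at most $r+r^\gamma$. See Theorem~\ref{thm:slra}.
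\end{enumerate}

The lower bounds are the contribution of this paper. The upper bounds adapt known arguments, and we include them to locate the threshold.

Apart from the separation constant, the hard instances for the first two results satisfy the model of \cite{FL} with room to spare. The matrix $T$ is real and positive semidefinite. Its amplitudes lie in $[1,1+r^{-\gamma}]$, its separation is at least $(1-r^{-\gamma})2\pi/n$, and $\|E\|_{\rm F}\le r^{-\gamma}n$. The rank can be an arbitrarily small power of $n$.

The reduction has three stages:
\[
\text{3-SAT}\longrightarrow\text{interpolation from lists}\longrightarrow\text{rational approximation}\longrightarrow\text{Toeplitz approximation}.
\]
The first stage encodes $s$ clauses using only $O(\sqrt{s\log s})$ bits of precision. The second turns a gap of two into a polynomial gap. The third stores the data of a rational approximation problem in the positions of rank-one terms subtracted from the identity matrix.

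\subsection{Comparison with prior work}

Moitra \cite{Moitra} found a sharp threshold at the same separation for estimating the \emph{frequencies}. Below it, two different frequency sets can produce exponentially close samples. This does not obstruct our problems, because either set then gives an excellent approximation of the signal. Our results show that the same separation is a computational threshold for tasks that remain well posed on both sides of it.

Efficient algorithms without a separation condition are known when the output may have many more terms. See \cite{CKPS,CCSW} for exponential sums, \cite{MS} for positive semidefinite Toeplitz matrices, and \cite{KMS} for positive semidefinite Hankel matrices. For example, \cite{MS} returns rank $\mathrm{poly}(r,\log(n/\delta))$, where $\delta$ controls an additive error. We show that for integer samples and relative error, some increase in the number of terms is necessary.

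For infinite Hankel operators, the Adamyan--Arov--Krein theorem \cite{AAK} solves the third problem in the spectral norm through a singular value decomposition. For finite matrices, the papers \cite{KLMMS,KMS} record polynomial-time computation of the optimum as open outside a few special cases \cite{CFP,KPP}. We know of no published hardness of approximation for these problems. Hardness results for sparse regression \cite{FKT} and weighted low-rank approximation \cite{GG} let the reduction design the dictionary or the weights. Here both are fixed, and only the data can be chosen.

Several ingredients have precedents. Subset sum reductions prove hardness for Reed--Solomon decoding and polynomial reconstruction \cite{GRS,GV,GGG}, and our first stage is an analogue with limited real precision. The Loewner matrix and the barycentric form of a rational interpolant are taken from \cite{AA}. Positive quadrature rules on the level sets of Blaschke products are classical \cite{Clark,Peherstorfer}. The contraction argument in Appendix~\ref{app:down} is in the spirit of Baxter \cite{Baxter}, and the Taylor expansion in Appendix~\ref{app:up} follows Duffin and Eachus \cite{DE}.

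\subsection{Organization}

Section~\ref{sec:background} fixes the computational model and states the upper bound. Section~\ref{sec:rational} proves the lower bound for rational approximation, which is the core problem. Section~\ref{sec:toeplitz} transfers it to Toeplitz matrices, and Section~\ref{sec:sums} to exponential sums. Section~\ref{sec:prospect} lists what remains open. The appendices contain the proofs of the supporting results.

\section{Background}\label{sec:background}

\subsection{Fourier matrices and Blaschke products}

The Montgomery--Vaughan inequality \cite{MV} (see also \cite{Moitra}) states that if $\Delta(\bfx)\ge h$, then
\begin{equation}\label{eq:sieve}
(n-2\pi/h)\|\bfc\|_2^2\le\|\Phi_n(\bfx)\bfc\|_2^2\le(n+2\pi/h)\|\bfc\|_2^2\qquad\text{for all }\bfc\in\C^r.
\end{equation}
For $x\in\C$, define the rank-one Toeplitz matrix
\[
K(x):=\frac1n\big[e^{i(a-b)x}\big]_{0\le a,b<n}.
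\]
The matrices $K(2\pi l/n)$, $0\le l<n$, are mutually orthogonal projections with sum $I$.

A \emph{Blaschke product} for the disk, or for the upper half-plane, is a rational function bounded by $1$ on that domain and of modulus $1$ on its boundary. Degrees of Blaschke products add under multiplication. For a Blaschke product $V$ of degree $k$ on the disk, the argument of $V(e^{ix})$ increases at the rate $|V'(e^{ix})|$, and by $2\pi k$ in total.

\subsection{The computational model}\label{sec:model}

A \emph{formula} is a 3-SAT instance, and $s$ is its number of clauses. By the sparsification lemma, ETH implies that satisfiability cannot be decided in time $2^{o(s)}$ \cite{IPZ}. This is the only consequence of ETH that we use. We always assume that $s$ is sufficiently large.

In the lower bounds, the input entries are rational numbers with $O(\log n)$ bits, and $r$ is given. On every input, an algorithm must return an object of the prescribed type. Any description will do if the entries or samples can be evaluated from it to accuracy $n^{-2}$ within the time bound. The same proofs exclude randomized algorithms with success probability $2/3$ under the randomized form of ETH.

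In the upper bounds we follow the conventions of numerical linear algebra, as \cite{FL} does. Singular value decompositions and roots of univariate polynomials count as polynomial-time operations.

\subsection{MUSIC above the threshold}

We use the following version of the MUSIC algorithm \cite{Schmidt,LF}. Let $\bfphi(t)=n^{-1/2}[e^{ijt}]_{0\le j<n}$, and let $P_W$ be the projection onto the leading $r$-dimensional left singular subspace of $M$. Repeat the following step $r$ times: choose a minimizer of $\|(I-P_W)\bfphi(t)\|_2^2$ over what remains of $\T$, and delete the open arc of radius $\pi/n$ around it. Only endpoints of arcs and critical points of one trigonometric polynomial need to be compared. Let $\bfx^\sharp$ be the set of chosen points, let $\Phi_\sharp=\Phi_n(\bfx^\sharp)$, and, as in \cite{FL}, let $\bfa^\sharp$ be the diagonal of $\Phi_\sharp^\dagger M(\Phi_\sharp^\dagger)^*$.

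\begin{proposition}\label{prop:music}
For every $\beta>1$ there are $\alpha,C,n_0>0$ with the following property. Let $n\ge n_0$, $(\bfx,\bfa)\in\calP(2\pi\beta/n,r)$ and $M=T(\bfx,\bfa)+E$ with $\|E\|_2\le\alpha n$. Then the output can be indexed so that, in both the spectral and Frobenius norms,
\[
n^2\|\diag(\bfx^\sharp-\bfx)\|+n\|\diag(\bfa^\sharp-\bfa)\|+\|T(\bfx^\sharp,\bfa^\sharp)-T(\bfx,\bfa)\|\le C\|E\|.
\]
\end{proposition}

The proof is in Appendix~\ref{app:music}.

\section{Rational approximation}\label{sec:rational}

\subsection{Problem formulation}

Given real nodes $t_j$, values $y_j$ and a degree $k$, we ask how well a rational function of degree $k$ can fit the values. In Section~\ref{sec:toeplitz}, an instance that needs $b$ bits of precision will become a matrix of dimension $2^{O(b)}$. We therefore need hard instances with $b$ much smaller than $s$.

We start from a problem with fixed poles $\rho_1,\dots,\rho_{k_0}\in\R$. The unknown is the coefficient vector of
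\[
Z_\bfc(t):=\sum_{l=1}^{k_0}\frac{c_l}{\rho_l-t}.
\]
At each of several real \emph{sites} $\xi$, the value $Z_\bfc(\xi)$ must be close to a given list $A_\xi$. The following lemma is proved in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}
To each formula one can associate an integer $\Lambda=2^{\Theta(\sqrt{s\log s})}$, poles, sites, lists $A_\xi\subseteq[-\Lambda,\Lambda]$ of one or two numbers, and tolerances $\delta_\xi\in[1/\Lambda,1]$. The poles and sites together are at most $\Lambda$ points of $[-\Lambda,\Lambda]$, at mutual distances at least $1/\Lambda$. The data can be computed to any accuracy $\Lambda^{-O(1)}$ in time $\Lambda^{O(1)}$, and the following hold.
\begin{enumerate}[(a)]
\item $\|\bfc\|_\infty\le\max_\xi|Z_\bfc(\xi)|$ for all $\bfc\in\C^{k_0}$.
\item If the formula is satisfiable, some $\bfc\in[1,3]^{k_0}$ has $\dist(Z_\bfc(\xi),A_\xi)\le\delta_\xi$ at every site.
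\item If the formula is unsatisfiable, every $\bfc\in\C^{k_0}$ has $\dist(Z_\bfc(\xi),A_\xi)>2\delta_\xi$ at some site.
\end{enumerate}
\end{lemma}

From now on
\[
\lambda:=\Lambda^{-C_0},
\]
where $C_0$ is a sufficiently large absolute multiple of $10$. We write $a\preceq b$, or $a=O_\Lambda(b)$, if $|a|\le\Lambda^Cb$ for an absolute constant $C$ that does not depend on $C_0$. Thus $a\preceq b$ implies $|a|\le\lambda^{-0.1}b$ once $C_0$ is large enough.

\subsection{Replacing lists by values}\label{sec:construction}

A list constraint is not convex, whereas each constraint $|U(t_j)-y_j|\le\epsilon$ confines a value to a disk. The following idea connects the two. Place nodes at $\sigma$, $\sigma+\mu\tau$ and $\sigma+\tau$, with values $u,u,v$, where $\mu$ and $\tau$ are tiny. A rational function that fits these values must spend a degree there. If it spends only one, it is locally a M\"obius map. Invariance of the cross-ratio then restricts the value $w$ that it takes just outside the cluster:
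\[
|w-u|\lesssim\frac{\epsilon}{\mu|v-u|}\,|w-v|.
\]
For small $\mu$, this says only that $w$ avoids a small disk around $v$. If $w$ is far from that disk, the three values can be fitted with error much smaller than $\epsilon$. So covering the complement of a list by very small disks should create a large gap. We now make this precise.

There are two versions of the construction. The \emph{unimodular version} uses the grid $\Gamma=\lambda^{10}\Z$, and the \emph{complex version} uses $\Gamma=\lambda^{10}(\Z+i\Z)$.

\paragraph{Tests.} A test is a triple $(u,v,\mu)$. To each site $\xi$ we attach
\begin{itemize}
\item one \emph{bounding test} $(3\Lambda\lambda^2,\ 1/3,\ \lambda^{10})$;
\item \emph{excluding tests} $(v-\lambda^3,\ v,\ \lambda^{14})$ for certain $v\in\Gamma$ with $|v|\le1/4$. We include every such $v$ with $\dist(v,\lambda^2A_\xi)\ge\frac74\lambda^2\delta_\xi$, and none with $\dist(v,\lambda^2A_\xi)<\frac54\lambda^2\delta_\xi$.
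\end{itemize}
The slack allows the selection to be made in finite precision. The tests $g$ attached to $\xi$ receive the locations $\sigma_g=\xi+\lambda^{40},\xi+2\lambda^{40},\dots$, so that $|\sigma_g-\xi|\lesssim\lambda^{20}$. The total number $k_1$ of tests satisfies $k_1\preceq\lambda^{-20}$, and $k_1\preceq\lambda^{-10}$ in the unimodular version.

\paragraph{One block.} Put $\tau:=\lambda^{150}$. A block consists of the following pairs of a node and a value:
\begin{itemize}
\item the \emph{anchor} $(\lambda^{-40},1)$;
\item $(\rho_l,-1)$ for each pole;
\item $(\sigma_g,\chi(u))$, $(\sigma_g+\mu\tau,\chi(u))$ and $(\sigma_g+\tau,\chi(v))$ for each test $g=(u,v,\mu)$.
\end{itemize}

\paragraph{The instance.} Take the $\Lambda$ translates of the block by $\nu\lambda^{-80}$, $1\le\nu\le\Lambda$, together with their images under $(t,y)\mapsto(-t,\bar y)$. The translates will give a gap in the rank, and the images will make our matrices real. Call the resulting pairs $(t_j,y_j)$, $1\le j\le m$, and put $k:=2\Lambda(k_0+k_1)$. Then
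\begin{equation}\label{eq:sizes}
k+2\Lambda\le m\le\lambda^{-21},\qquad0<|t_j|\le\lambda^{-81},\qquad\min_{j\ne l}|t_j-t_l|\ge\lambda^{164},\qquad\tfrac12\le|y_j|\le2.
\end{equation}
In the unimodular version, $|y_j|=1$ for all $j$.

\subsection{Lower bound}

\begin{theorem}\label{thm:rational}
Both versions of the instance have the following properties.
\begin{enumerate}[(a)]
\item Suppose that the formula is satisfiable. Then there is a rational function $U$ of degree at most $k$, with $U(-\bar t)=\overline{U(t)}$, such that
\[
\epsilon_j:=\sup_{t\in\C,\ |t-t_j|\le\lambda^{200}}|U(t)-y_j|\le\lambda^{11.9}\quad\text{for all }j,
\]
and $|U(t)-1|\le1/|t|$ for complex $t$ with $|t|\ge\lambda^{-90}$. In the unimodular version, $U$ is moreover a Blaschke product of degree $k$ for the upper half-plane, and
\[
\Big(\sum_j\epsilon_j^2\Big)^{1/2}\le\lambda^{11.9},\qquad\sup_{t\in\R}\,(1+t^2)|U'(t)|\le\lambda^{-400}.
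\]
\item Suppose that the formula is unsatisfiable. Let $\tilde t_j,f_j\in\C$ satisfy $|\tilde t_j-t_j|\le\lambda^{200}$ and $|f_j-y_j|\le\lambda^{11}$. In the unimodular version, assume also that $\tilde t_j\in\R$ and $|f_j|=1$. If $P$ and $Q$ are polynomials of degree less than $k+2\Lambda$ with $P(\tilde t_j)=f_jQ(\tilde t_j)$ for all $j$, then $P=Q=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Take $\bfc$ from Lemma~\ref{lem:list}(b). For a test $g=(u,v,\mu)$ attached to $\xi$, put
\[
w=w_g:=\lambda^2Z_\bfc(\sigma_g),\qquad b:=\frac{v-u}{v-w},\qquad\psi_g(t):=w+\frac{u-w}{1-b\theta},\quad\text{where }\theta=\frac{t-\sigma_g}{\tau}.
\]
Since $1-b=(u-w)/(v-w)$, the M\"obius map $\psi_g$ takes the values $u,v,w$ at $\theta=0,1,\infty$.

We have $|Z_\bfc'|\preceq1$ within distance $1/(2\Lambda)$ of a site. Hence $\dist(w,\lambda^2A_\xi)\le\frac{21}{20}\lambda^2\delta_\xi$ and $|w|\le2\Lambda\lambda^2$. For a bounding test, this gives $\lambda^2\le1-b\le20\Lambda\lambda^2$. For an excluding test, it gives $|v-w|\ge\lambda^2/(5\Lambda)$, and so $\lambda^3\le|b|\le1/2$. In both cases
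\begin{equation}\label{eq:b}
\lambda^3\le|b|\le1,\qquad|1-b|\ge\lambda^2,\qquad\lambda^3\le|u-w|\le1.
\end{equation}
Define
\[
U_0(t):=\chi\big(\lambda^2Z_\bfc(t)\big)\prod_g\frac{\chi(\psi_g(t))}{\chi(w_g)},\qquad
U_1(t):=\prod_{\nu=1}^\Lambda U_0(t-\nu\lambda^{-80}),\qquad U(t):=U_1(t)\overline{U_1(-\bar t)}.
\]
Then $U$ has the stated symmetry and degree at most $k$.

Each factor of $U_0$ is close to $1$ away from its own nodes. Indeed, using \eqref{eq:b},
\begin{equation}\label{eq:far}
\begin{aligned}
\chi(\psi_g(t))/\chi(w_g)&=1+O\big(\lambda^{147}/|t-\sigma_g|\big)&&\text{if }|t-\sigma_g|\ge\lambda^{40}/2,\\
\chi(\lambda^2Z_\bfc(t))&=1+O_\Lambda\big(\lambda^2/|t|\big)&&\text{if }|t|\ge2\Lambda.
\end{aligned}
\end{equation}
In $U$ there are $O_\Lambda(\lambda^{-20})$ factors of the first kind and $2\Lambda$ of the second. So for $|t|\ge\lambda^{-90}$ we get $|U(t)-1|\preceq\lambda^2/|t|$, which is the claimed decay.

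To estimate $\epsilon_j$, we use coordinates in which the block of $t_j$ is the original one. On the disk $|t-t_j|\le\lambda^{200}$, consider the factors from other blocks and from tests not containing $t_j$. By \eqref{eq:far}, their product is $1+O_\Lambda(\lambda^{82})$. There are three cases for the remaining factors.
\begin{itemize}
\item At the anchor, $\chi(\lambda^2Z_\bfc)=1+O_\Lambda(\lambda^{42})$.
\item At a pole, $|Z_\bfc|\ge\lambda^{-200}/2$, so $\chi(\lambda^2Z_\bfc)=-1+O(\lambda^{198})$.
\item At a node of a test $g$, we have $\chi(\lambda^2Z_\bfc)/\chi(w_g)=1+O_\Lambda(\tau)$, and only $\chi(\psi_g)$ is left. Near the third node $|\theta-1|\le\lambda^{50}$, so $|\psi_g-v|\lesssim\lambda^{46}$ by \eqref{eq:b}. Near the first two nodes $|\theta|\le2\mu$, so
\[
|\psi_g-u|=\frac{|v-u|\,|1-b|\,|\theta|}{|1-b\theta|}\preceq
\begin{cases}\lambda^{12}&\text{for a bounding test,}\\ \lambda^{17}&\text{for an excluding test.}\end{cases}
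\]
\end{itemize}
Thus $\epsilon_j\preceq\lambda^{12}$ at the $O_\Lambda(1)$ nodes of bounding tests, and $\epsilon_j\preceq\lambda^{17}$ at all other nodes. In the unimodular version $m\preceq\lambda^{-10}$, and therefore $\sum_j\epsilon_j^2\preceq\lambda^{24}$.

The last two claims also concern the unimodular version. The function $Z_\bfc$ preserves the upper half-plane because $c_l>0$. So does each $\psi_g$, because it is real and $\tau\psi_g'(\sigma_g)=(v-u)(1-b)>0$. Hence $U$ is a Blaschke product of degree $k$.

For a real function $F$ we have $|(\chi\circ F)'|=2|F'|/(1+F^2)$. By \eqref{eq:b},
\[
|\psi_g'|=\frac{|b|(\psi_g-w)^2}{\tau|u-w|}\le2\lambda^{-153}(1+\psi_g^2).
\]
Separating the term of the nearest pole shows that $|Z_\bfc'|\preceq1+Z_\bfc^2$ on $\R$. Summing over all factors gives $|U'|\preceq\lambda^{-173}$ on $\R$. This proves the derivative bound for $|t|\le2\lambda^{-90}$. For larger $|t|$, Cauchy's estimate and the decay of $U-1$ give $|U'(t)|\le4/t^2$.
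\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $(P,Q)\ne0$. In the unimodular version we may assume that $|P|=|Q|$ on $\R$. To see this, put $P^*(t)=\overline{P(\bar t)}$ and note that $(Q^*,P^*)$ is also a solution. One of the solutions $(P\pm Q^*,Q\pm P^*)$ is nonzero, and it has the required property.

\emph{Step 1: barycentric form.} Let $S$ index the anchors, the poles, and the first node of each test, in all blocks. Then $|S|=k+2\Lambda$. With $R(t)=\prod_{l\in S}(\tilde t_l-t)$, partial fractions give
\begin{equation}\label{eq:bary}
\frac{Q(t)}{R(t)}=\sum_{l\in S}\frac{q_l}{\tilde t_l-t},\qquad\frac{P(t)}{R(t)}=\sum_{l\in S}\frac{q_lf_l}{\tilde t_l-t},
\end{equation}
where the $q_l$ are not all zero. Put $c_l=\lambda^{40}q_l$ for anchors and $c_l=q_l$ otherwise. Rescale so that $\max_l|c_l|=1$.

Fix a test $g=(u,v,\mu)$. For the moment, number its nodes $1,2,3$, and call the coefficient of its first node $c_g$. Let $Q_g$ and $P_g$ be the sums in \eqref{eq:bary} without the term of that node. The conditions at the other two nodes read
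\begin{equation}\label{eq:S}
D_j:=f_jQ_g(\tilde t_j)-P_g(\tilde t_j)=c_g\,\frac{f_j-f_1}{\tilde t_j-\tilde t_1},\qquad j=2,3.
\end{equation}
Here $|f_2-f_1|\le2\lambda^{11}$ and $|f_3-f_1|\gtrsim|v-u|\ge\lambda^3$. The quantity $D_3$ is a sum of $O_\Lambda(\lambda^{-20})$ terms of size $O(\lambda^{-40})$. Therefore \eqref{eq:S} gives
\begin{equation}\label{eq:ratio}
|c_g|\preceq\lambda^{-60}\,\tau\,\lambda^{-3}=\lambda^{87},\qquad|D_2|\lesssim\frac{\lambda^{11}}{\mu|v-u|}\,|D_3|.
\end{equation}

\emph{Step 2: reduction to one block.} By \eqref{eq:ratio}, the maximum $|c_l|=1$ is attained at an anchor or a pole. Fix a block in which this happens. After a translation, and if necessary the symmetry $(t,y)\mapsto(-\bar t,\bar y)$, it is the original block. Let $c_0$ be its anchor coefficient and $\bfc$ the vector of its pole coefficients.

Let $g$ be a test attached to a site $\xi$ of this block, and let $t$ be one of its perturbed nodes. In $Q_g(t)$ and $P_g(t)$, the other tests contribute $O_\Lambda(\lambda^{87-60})$. The anchors and poles of other blocks contribute $O_\Lambda(\lambda^{40})$. Since $|t-\xi|\lesssim\lambda^{20}$, we obtain
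\begin{equation}\label{eq:macro}
Q_g(t)=c_0+Z_\bfc(\xi)+O_\Lambda(\lambda^{11}),\qquad P_g(t)=c_0-Z_\bfc(\xi)+O_\Lambda(\lambda^{11}).
\end{equation}
The same estimates hold for the full sums \eqref{eq:bary} at $t=\xi$, because $\xi$ is at distance at least $\lambda^{40}$ from every test location. We combine \eqref{eq:ratio} and \eqref{eq:macro} with the identity
\[
\chi(a)(c_0+Z)-(c_0-Z)=\frac2{1-ia}(Z+iac_0),
\]
used for $a=u$ and $a=v$. The result is
\begin{equation}\label{eq:key}
|Z_\bfc(\xi)+iuc_0|\preceq\frac{\lambda^{11}}{\mu|v-u|}\Big(|Z_\bfc(\xi)+ivc_0|+\lambda^{11}\Big)+\lambda^{11}.
\end{equation}

\emph{Step 3: the bounding tests.} For these tests, the fraction in \eqref{eq:key} is $O(\lambda)$. Since $|Z_\bfc(\xi)|\preceq1$ and $u\preceq\lambda^2$, we get $|Z_\bfc(\xi)|\preceq\lambda$ at every site. Lemma~\ref{lem:list}(a) gives $\|\bfc\|_\infty<1$, and hence $|c_0|=1$.

\emph{Step 4: the excluding tests.} Apply Lemma~\ref{lem:list}(c) to the vector $i\bfc/(\lambda^2c_0)$. It gives a site $\xi$ at which $w:=iZ_\bfc(\xi)/c_0$ satisfies
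\[
\dist(w,\lambda^2A_\xi)>2\lambda^2\delta_\xi.
\]
By Step 3, $|w|\preceq\lambda$. In the unimodular version, $|P(\xi)|=|Q(\xi)|$ and \eqref{eq:macro} give $|1-iw|=|1+iw|+O_\Lambda(\lambda^{11})$, so that $|\operatorname{Im}w|\preceq\lambda^{11}$. In both versions there is therefore a point $v\in\Gamma$ with $|v-w|\le\lambda^{10}$. It satisfies $|v|\le1/4$ and $\dist(v,\lambda^2A_\xi)\ge\frac74\lambda^2\delta_\xi$, so its excluding test was included. For this test the fraction in \eqref{eq:key} equals $\lambda^{-6}$, and we obtain
\[
\tfrac12\lambda^3\le|w-u|\preceq\lambda^{-6}\lambda^{10}=\lambda^4.
\]
This is impossible when $C_0$ is large enough.
\end{proof}

\section{Toeplitz matrix approximation}\label{sec:toeplitz}

\subsection{Problem formulation}

For $\beta>0$, define
\[
\calT_\beta(n,r):=\{T(\bfx,\bfa)\in\C^{n\times n}\colon(\bfx,\bfa)\in\calP(2\pi\beta/n,r)\}.
\]
The class studied in \cite{FL} is $\calT_4(n,r)$. We say that $\tilde T$ is \emph{admissible of order $r'$} if at least one of the following holds:
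\begin{itemize}
\item $\tilde T=T(\tilde\bfx,\tilde\bfa)$ with at most $r'$ real frequencies and arbitrary complex amplitudes;
\item $\tilde T$ is a Hermitian Toeplitz matrix of rank at most $r'$.
\end{itemize}
No separation is required of $\tilde\bfx$. The estimators of \cite{FL} and Proposition~\ref{prop:music} are admissible of order $r$.

\subsection{Transference to rational approximation}

Given $x_1,\dots,x_m\in\C$ that are distinct modulo $2\pi$, consider the Toeplitz matrix
\begin{equation}\label{eq:holes}
M_0:=I-\sum_{j=1}^mK(x_j).
\end{equation}
We call the $x_j$ \emph{holes}. The next two lemmas say that $M_0$ is close to a Toeplitz matrix of rank $n-m+k$ essentially when a rational function of degree $k$ nearly maps each $e^{ix_j}$ to $e^{-inx_j}$. Moving a hole by $O(1/n)$ barely changes $e^{ix_j}$, but lets us choose $e^{-inx_j}$ freely. So the coarse position of a hole stores a node, and its fine position stores a value. Both lemmas are proved in Appendix~\ref{app:transfer}.

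\begin{lemma}\label{lem:down}
There is an absolute $c>0$ such that the following holds for $n\ge2$. Let $|\operatorname{Im}x_j|\le1/n$ for all $j$, and let $0\le k<\min\{m,n\}$. Suppose that $\tilde T$ is a Toeplitz matrix with
\[
\rank\tilde T\le n-m+k,\qquad\|\tilde T-M_0\|_2\le\theta\le c/\log^2n.
\]
Then there are numbers $f_j$, and polynomials $P,Q$ of degree at most $k$ that are not both zero, such that
\[
P(e^{ix_j})=f_jQ(e^{ix_j}),\qquad|f_j-e^{-inx_j}|\lesssim\theta\log^2n\qquad\text{for all }j.
\]
If $\tilde T$ is Hermitian and the holes are real, then $|f_j|=1$ for all $j$.
\end{lemma}

\begin{lemma}\label{lem:up}
Suppose that $|x_j-2\pi l_j/n|\le4/n$ for integers $l_j$ that are distinct modulo $n$, and that the disks $|x-x_j|\le1/n$ are disjoint modulo $2\pi$. Let $V$ be a rational function of degree at most $k$ such that
\[
|e^{inx_j}V(e^{ix})-1|\le\eta_j\le1/100\qquad\text{for }|x-x_j|\le1/n.
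\]
Then there is a Toeplitz matrix $T_0$ of rank at most $n-m+k$ with the following properties.
\begin{enumerate}[(a)]
\item $\|T_0-M_0\|_2\lesssim\max_j\eta_j$ and $\|T_0-M_0\|_{\rm s}\lesssim(\sum_j\eta_j^2)^{1/2}$.
\item If $V(\bar z)=\overline{V(z)}$ and the set of holes is invariant under $x\mapsto-\bar x$ modulo $2\pi$, then $T_0$ is real.
\item If $V$ is a Blaschke product of degree $k$ with $|V'|\le\delta n$ on the unit circle, then $T_0=T(\bfx',\bfa')$ with exactly $n-m+k$ real frequencies, and
\[
\Delta(\bfx')\ge\frac{2\pi}{(1+\delta)n},\qquad\frac1{(1+\delta)n}\le a_l'\le\frac1n.
\]
\end{enumerate}
\end{lemma}

\subsection{Lower bound and sharpness}

All of our lower bounds follow from one reduction, which is unconditional.

\begin{theorem}\label{thm:gap}
There is an absolute $\gamma>0$ such that the following holds for every fixed integer $p\ge2$. From a formula one can compute, in time $2^{O(\sqrt{s\log s})}$, integers $n,r=2^{\Theta(\sqrt{s\log s})}$ with $r\le n^{1/p}$, a number $\epsilon\in[1,r^{-\gamma}n]$, and a real $n\times n$ Toeplitz matrix $M$ whose entries have $O(\log n)$ bits. This can be done in two versions.
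\begin{enumerate}[(i)]
\item In the unimodular version, $M$ is symmetric. If the formula is satisfiable, there is a real matrix $T=T(\bfx,\bfa)$ with $r$ frequencies such that
\[
\Delta(\bfx)\ge(1-r^{-\gamma})\frac{2\pi}n,\qquad\bfa\in[1,1+r^{-\gamma}]^r,\qquad\|M-T\|_{\rm s}\le\epsilon.
\]
Otherwise, $\|M-\tilde T\|_2>3r^\gamma\epsilon$ for every $\tilde T$ that is admissible of order $r+r^\gamma$.
\item In the complex version, if the formula is satisfiable, there is a real Toeplitz matrix $T$ of rank at most $r$ with $\|M-T\|_2\le\epsilon$. Otherwise, $\|M-\tilde T\|_2>3r^\gamma\epsilon$ for every complex Toeplitz matrix $\tilde T$ of rank at most $r+r^\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} Take the corresponding instance from Section~\ref{sec:construction}, and put
\[
L_0=\lambda^{-500},\qquad L=\lambda^{-1100},\qquad n=(3L)^p,\qquad r=2L+1-m+k,\qquad\epsilon=n\lambda^{11.8}.
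\]
Then $L\le r\le3L$. With $\gamma=1/(1200C_0)$, we have $r^\gamma\le\Lambda$ and $3r^\gamma\le\lambda^{-0.7}$.

We pass from the circle to the line by
\[
t(x):=\frac n{L_0}\tan\frac x2,\qquad\text{equivalently}\qquad e^{ix}=\chi(L_0t/n).
\]
For complex $|x|\le1$ we have $|t'(x)|\le n/L_0$. Let $x_j^0=2\arctan(L_0t_j/n)$. By \eqref{eq:sizes}, these points satisfy $|x_j^0|\le2\lambda^{-581}/n$ and are at least $\lambda^{-336}/n$ apart. Choose $x_j$ with
\[
e^{-inx_j}=y_j,\qquad|x_j-x_j^0|\le4/n,
\]
in such a way that the set of all $x_j$ is invariant under $x\mapsto-\bar x$. Then $|\operatorname{Im}x_j|\le(\log2)/n$, and $x_j$ is real in the unimodular version. Moreover,
\begin{equation}\label{eq:disk}
|x-x_j|\le1/n\quad\Longrightarrow\quad|t(x)-t_j|\le5/L_0\le\lambda^{200}.
\end{equation}
As holes we take $x_1,\dots,x_m$ and the $n-2L-1$ \emph{outer holes} $2\pi l/n$, where $-n/2<l\le n/2$ and $|l|>L$. The total number of holes is $m'=m+n-2L-1$, so $r=n-m'+k$. The holes satisfy the geometric hypotheses of Lemmas~\ref{lem:down} and~\ref{lem:up}. The matrix \eqref{eq:holes} is
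\[
M_0=\sum_{|l|\le L}K(2\pi l/n)-\sum_{j=1}^mK(x_j).
\]
It is real because $K(-\bar x)=\overline{K(x)}$, and it is symmetric in the unimodular version. Let $M$ be a rational approximation of $(1+\lambda)nM_0$ with the same structure and entrywise error at most $1/n$. The rounding error has sample norm at most $2$. The construction needs only accuracy $\Lambda^{-O(1)}$, so it takes time $\Lambda^{O(1)}$.

\emph{Satisfiable formulas.} Take $U$ from Theorem~\ref{thm:rational}(a), and define the rational function $V$ by $V(e^{ix})=U(t(x))$. It has the same degree as $U$, and $V(\bar z)=\overline{V(z)}$. By \eqref{eq:disk}, the hypothesis of Lemma~\ref{lem:up} holds at $x_j$ with $\eta_j=2\epsilon_j$. On the disk around an outer hole $2\pi l/n$ we have $|t(x)|\gtrsim|l|/L_0$, so the hypothesis holds there with $\eta\lesssim L_0/|l|$. The outer holes contribute $O(L_0^2/L)=O(\lambda^{100})$ to the sum of squares.

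Let $T=(1+\lambda)nT_0$, with $T_0$ from Lemma~\ref{lem:up}. This is a real Toeplitz matrix of rank at most $r$, and
\[
\|M-T\|_2\le O(n\lambda^{11.9})+2\le\epsilon.
\]
In the unimodular version, the same bound holds for the sample norm. There $V$ is a Blaschke product of degree $k$, and
\[
|V'(e^{ix})|=|U'(t)|\,\frac n{2L_0}\Big(1+\frac{L_0^2t^2}{n^2}\Big)\le\lambda^{100}n.
\]
Lemma~\ref{lem:up}(c) with $\delta=\lambda\le r^{-\gamma}$ gives the stated separation and amplitudes.

\emph{Unsatisfiable formulas.} Suppose that some $\tilde T$ of the stated type has $\|M-\tilde T\|_2\le3r^\gamma\epsilon\le n\lambda^{11.1}$. In the unimodular version we may assume that $\tilde T$ is Hermitian. Indeed, the Hermitian part of $T(\tilde\bfx,\tilde\bfa)$ is $T(\tilde\bfx,\operatorname{Re}\tilde\bfa)$, and it is no farther from $M$.

The matrix $\tilde T/((1+\lambda)n)$ is within $2\lambda^{11.1}$ of $M_0$, and its rank is at most $n-m'+(k+\Lambda)$. Lemma~\ref{lem:down} gives a nonzero pair $(P,Q)$ of degree at most $k+\Lambda$ such that, for $1\le j\le m$,
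\[
P(e^{ix_j})=f_jQ(e^{ix_j}),\qquad|f_j-y_j|\le O(\lambda^{11.1}\log^2n)\le\lambda^{11}.
\]
In the unimodular version, $|f_j|=1$. Substitute $z=\chi(L_0t/n)$ in $P(z)$ and $Q(z)$, and multiply both by $(1-iL_0t/n)^{k+\Lambda}$. This gives a nonzero pair of polynomials in $t$, of degree at most $k+\Lambda$, that satisfies the same relations at $\tilde t_j=t(x_j)$. In view of \eqref{eq:disk}, this contradicts Theorem~\ref{thm:rational}(b).
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:toeplitz}
Fix $\beta>0$. Consider the inputs $r$ and $M=T+E$, where $T\in\calT_\beta(n,r)$ and $\|E\|_2\le\alpha n$.
\begin{enumerate}[(a)]
\item If $\beta>1$, there are $\alpha,C>0$ and a polynomial-time algorithm which, for all large $n$, returns an admissible $T_\sharp$ of order $r$ with
\[
\|T_\sharp-T\|_2\le C\|E\|_2,\qquad\|T_\sharp-T\|_{\rm F}\le C\|E\|_{\rm F}.
\]
\item If $\beta<1$ and ETH holds, then for no $\alpha>0$ is there a fast algorithm that returns an admissible $\tilde T$ of order $r+r^\gamma$ with
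\[
\|\tilde T-T\|_2\le r^\gamma\|E\|_{\rm F}.
\]
This remains true if $T$ and $E$ are real symmetric Toeplitz matrices, all amplitudes lie in $[1,1+r^{-\gamma}]$, and $r\le n^{1/p}$ for any fixed $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{prop:music}. For (b), run such an algorithm on the matrix from Theorem~\ref{thm:gap}(i). If the formula is satisfiable and $s$ is large, then $M$ is a valid input with $\|E\|_{\rm F}\le\epsilon$. The output then satisfies $\|M-\tilde T\|_2\le2r^\gamma\epsilon$. If the formula is unsatisfiable, then $\|M-\tilde T\|_2>3r^\gamma\epsilon$. Estimating this norm decides satisfiability. Since $\log n=\Theta(\sqrt{s\log s})$, we have $(\log n)^2/\log\log n=O(s)$. The total time is therefore $2^{o(s)}$, which contradicts ETH.
\end{proof}

\begin{theorem}\label{thm:slra}
Assume ETH. There is no fast algorithm which, given $r$ and a real Toeplitz matrix $M$, returns a real or complex Toeplitz matrix $\tilde T$ of rank at most $r+r^\gamma$ with
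\[
\|M-\tilde T\|_2\le r^\gamma\min\big\{\|M-T\|_2\colon T\text{ real Toeplitz},\ \rank T\le r\big\}.
\]
The same holds for Hankel matrices. If $M$, $T$ and $\tilde T$ are required to be Hermitian Toeplitz matrices, it holds in both the spectral and Frobenius norms.
\end{theorem}

\begin{proof}
Run such an algorithm on the matrix from Theorem~\ref{thm:gap}(ii). Its error is at most $r^\gamma\epsilon$ if the formula is satisfiable, and exceeds $3r^\gamma\epsilon$ otherwise. This contradicts ETH as before. Reversing the order of the columns exchanges Toeplitz and Hankel matrices and preserves ranks and norms. For the last statement, use Theorem~\ref{thm:gap}(i).
\end{proof}

\subsection{Discussion}

In the well-separated regime, a truncated singular value decomposition is the first step toward an optimal structured approximation \cite{FL}. The simplest case of Lemma~\ref{lem:down} shows how little the singular values can reveal in general. Let $n$ be even, and take the two holes $0$ and $\pi+\pi/n$. Then $M_0$ has $n-2$ singular values equal to $1$ and two of size $O(1/n)$. The values $e^{-inx_j}$ are $1$ and $-1$, and no constant is close to both. By Lemma~\ref{lem:down} with $k=0$, every Toeplitz matrix of rank at most $n-2$ is at distance $\gtrsim1/\log^2n$ from $M_0$. Our hard instances store the formula in phases of this kind.

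\section{Exponential sum approximation}\label{sec:sums}

\subsection{Problem formulation}

Let $\calE(h,r)$ be the set of exponential sums with parameters in $\calP(h,r)$. We observe $\tilde y_j=f(j)+z_j$ for $0\le j<N$, and we measure errors by $\|f\|_{\ell^2_N}^2=\sum_{j=0}^{N-1}|f(j)|^2$. As in \cite{FL}, the output must be an exponential sum with real frequencies. Its separation and amplitudes are unrestricted.

\subsection{Lower bound and sharpness}

\begin{theorem}\label{thm:sums}
Fix $\beta>0$. Consider the inputs $r$ and $\tilde\bfy$, where $f\in\calE(4\pi\beta/N,r)$ and $\|\bfz\|_2\le\alpha\sqrt N$.
\begin{enumerate}[(a)]
\item If $\beta>1$, there are $\alpha,C>0$ and a polynomial-time algorithm which, for all large $N$, returns a sum $f_\sharp$ with at most $r$ terms and $\|f_\sharp-f\|_{\ell^2_N}\le C\|\bfz\|_2$.
\item If $\beta<1$ and ETH holds, then for no $\alpha>0$ is there a fast algorithm that returns a sum $\tilde f$ with at most $r+r^\gamma$ terms and $\|\tilde f-f\|_{\ell^2_N}\le r^\gamma\|\bfz\|_2$. This remains true if $r\le N^{1/p}$ for any fixed $p$.
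\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=\lceil N/2\rceil$ and $M=[\tilde y_{n-1+a-b}]_{0\le a,b<n}$. After changing the phases of the amplitudes, we may write $f(t)=\sum_ka_ke^{i(t-n+1)x_k}$. Then $M=T(\bfx,\bfa)+E$ with $\|E\|_{\rm s}\le\sqrt n\|\bfz\|_2$, and equality holds when $N=2n-1$.

(a) We have $\Delta(\bfx)\ge2\pi\beta/n$, so Proposition~\ref{prop:music} applies when $\alpha$ is small. Put $f_\sharp(t)=\sum_ka_k^\sharp e^{i(t-n+1)x_k^\sharp}$. We differentiate along the segment from $(\bfx,\bfa)$ to $(\bfx^\sharp,\bfa^\sharp)$, on which the frequencies stay separated. By \eqref{eq:sieve} and the Frobenius case of Proposition~\ref{prop:music},
\[
\|f_\sharp-f\|_{\ell^2_N}\lesssim\sqrt n\,\|\bfa^\sharp-\bfa\|_2+n^{3/2}\|\bfx^\sharp-\bfx\|_2\le C\|E\|_{\rm F}/\sqrt n\le C\|\bfz\|_2.
\]

(b) Let $\tilde\bfy$ list the $N=2n-1$ diagonals of the matrix from Theorem~\ref{thm:gap}(i). If the formula is satisfiable and $s$ is large, then $\tilde\bfy$ is a valid input with $\|\bfz\|_2\le\epsilon/\sqrt n$. The output then satisfies $\|\tilde f-\tilde\bfy\|_{\ell^2_N}\le2r^\gamma\epsilon/\sqrt n$.

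For any possible output, the matrix $\tilde T=[\tilde f(n-1+a-b)]$ is admissible of order $r+r^\gamma$. So if the formula is unsatisfiable, then
\[
\sqrt n\,\|\tilde f-\tilde\bfy\|_{\ell^2_N}=\|\tilde T-M\|_{\rm s}>3r^\gamma\epsilon.
\]
This decides satisfiability in time $2^{o(s)}$.
\end{proof}

\subsection{Discussion}

The hard signals have separation $(1-o(1))4\pi/N$ or more. By \eqref{eq:sieve}, the sampling matrix $\Phi_N(\bfx)$ then has condition number at most $\sqrt3+o(1)$. If the frequencies were known, recovery would be a well-conditioned least squares problem. The difficulty lies entirely in finding a set of frequencies that fits the data.

\section{Prospect and Discussion}\label{sec:prospect}

\paragraph{Beyond the well-separated regime.} Above the threshold, the frequencies can be estimated stably, and the structured approximation problems follow from this as in \cite{FL}. Below it, the problems part ways. Stable frequency estimation becomes impossible \cite{Moitra}. Structured approximation remains possible with error proportional to the noise, but under ETH it requires superpolynomial time.

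\paragraph{Complex frequencies.} Theorem~\ref{thm:toeplitz}(b) restricts the output to admissible matrices. Theorem~\ref{thm:slra} allows every Toeplitz output, but its hard inputs need not be close to $\calT_\beta(n,r)$. We do not know whether non-Hermitian outputs with complex frequencies help on inputs from $\calT_\beta(n,r)$. Nor do we have a lower bound in the Frobenius norm for such outputs. The obstacle is that the complex version needs a two-dimensional grid of tests, whose errors are too numerous in $\ell^2$.

\paragraph{Quantitative questions.} Our exponent $\gamma$ is very small, and we have not tried to optimize it. The best approximation factor and the necessary excess rank are not determined here, and neither is the case $\beta=1$. Our noise is adversarial, as in \cite{FL}, and the proofs say nothing about random noise.

\appendix

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

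\begin{proof}
\emph{A short linear system.} Replace a clause with literals $\ell_1,\ell_2,\ell_3$ by the equation $\ell_1+\ell_2+\ell_3+v'+v''=3$, where $v',v''$ are new Boolean variables. After padding, there are $5s$ variables. Let $d=\lceil\sqrt{s/\log s}\,\rceil$. Split the equations into $d$ groups of size at most $\lceil s/d\rceil$, and add those in each group with the weights $1,4,4^2,\dots$. At a Boolean point every residual is an integer in $[-3,2]$, so a weighted sum of residuals vanishes only if each of them does. The formula is therefore satisfiable if and only if
\[
G\bfv=\bfb\quad\text{for some }\bfv\in\{0,1\}^{5s},
\]
where $G\in\Z^{d\times5s}$ and $\bfb\in\Z^d$ have entries of size $2^{O(s/d)}$.

\emph{The poles.} Let $\mathsf C$ be the Chebyshev polynomial of degree $d+1$. For $1\le j\le5s$, put
\[
I_j=[j-s^{-3},j+s^{-3}],\qquad\mathsf C_j(t)=\mathsf C(s^3(t-j)).
\]
The poles are the zeros of all the $\mathsf C_j$. The functions $Z_\bfc$ are then exactly the functions
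\[
Z=\sum_jh_j/\mathsf C_j,\qquad\deg h_j\le d.
\]
Let $H=H(Z)$ be the maximum of $|h_j(\rho)|$ over all $j$ and all poles $\rho\in I_j$. Since $|\mathsf C'|\ge d+1$ at the zeros of $\mathsf C$, we have $\|\bfc\|_1\le5H/s^2$. Hence
\begin{equation}\label{eq:background}
|Z-h_j/\mathsf C_j|\le H/s\quad\text{on }I_j,\qquad|Z|\le H/s\quad\text{on }(-\infty,0].
\end{equation}
The Lagrange basis polynomials for the zeros of $\mathsf C$ are bounded by $2$ on $[-1,1]$. Markov's inequality states that $\|h'\|_\infty\le(\deg h)^2\|h\|_\infty$ on that interval. See \cite{Rivlin} for both facts. For large $s$, they give
\begin{equation}\label{eq:markov}
|\mathsf C_j|\le1,\qquad|\mathsf C_j'|\le s^5,\qquad|h_j'|\le s^5H\qquad\text{on }I_j.
\end{equation}

\emph{The intended solutions.} For a small $\kappa>0$, let $p_j$ be the polynomial of degree at most $d$ with
\[
p_j(j)=1,\qquad p_j(-q)=\kappa\,G_{qj}\,\mathsf C_j(-q)\quad\text{for }1\le q\le d.
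\]
Consider Lagrange's formula for $p_j$ on $I_j$. The term of the node $j$ is $\prod_q(t+q)/(j+q)=1+O(ds^{-3})$. The other terms add up to at most $\kappa\,2^{O(s/d)}s^{O(d)}$. We can therefore fix a power of two $\kappa=2^{-\Theta(\sqrt{s\log s})}$ such that $\kappa\|\bfb\|_\infty\le1$ and $|p_j-1|\le1/s$ on $I_j$ for all $j$. For Boolean $\bfv$, put $Z^\bfv=\sum_jv_jp_j/\mathsf C_j$. Then
\[
H(Z^\bfv)\le2,\qquad Z^\bfv(-q)=\kappa(G\bfv)_q.
\]

\emph{Sites and lists.} There are two kinds of sites.
\begin{itemize}
\item For $1\le q\le d$, the point $-q$ is a site with list $\{\kappa b_q\}$ and tolerance $\kappa/8$.
\item Divide each interval between consecutive poles in $I_j$ into $2s^3$ equal parts. Shift all division points, including the poles themselves, to the right by $\kappa^2$. Each resulting point $\xi\in I_j$ is a site with list $\{0,\,p_j(\xi)/\mathsf C_j(\xi)\}$ and tolerance $1/10$.
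\end{itemize}
Consecutive sites in $I_j$ are at most $s^{-6}$ apart. All poles and sites are at least $\kappa^2$ apart. If $G\bfv=\bfb$, then \eqref{eq:background} shows that $Z^\bfv$ is within the tolerance of every list.

\emph{Proof of (a).} Put $\eta=s^5\kappa^2$. At a site $\xi=\rho+\kappa^2$ next to a pole $\rho\in I_j$, the bounds \eqref{eq:markov} give
\begin{equation}\label{eq:reading}
|\mathsf C_j(\xi)|\le\eta,\qquad|h_j(\xi)-h_j(\rho)|\le\eta H.
\end{equation}
With \eqref{eq:background}, this yields $H\le\eta\max_\xi|Z(\xi)|+2\eta H$. So $\|\bfc\|_\infty\le H\le\max_\xi|Z(\xi)|$.

\emph{Proof of (c).} Suppose that $Z$ is within twice the tolerance of every list. By \eqref{eq:background}, each site $\xi\in I_j$ has a label $v(\xi)\in\{0,1\}$ with
\begin{equation}\label{eq:label}
|h_j(\xi)-v(\xi)p_j(\xi)|\le|\mathsf C_j(\xi)|\,(1/5+H/s).
\end{equation}
With \eqref{eq:reading}, this gives $H\le1+1/s+\eta+2\eta H$, so $H\le2$. Now \eqref{eq:label} gives $|h_j(\xi)-v(\xi)|\le1/4$ at all sites in $I_j$. By \eqref{eq:markov}, $h_j$ changes by at most $2/s$ between consecutive sites. Hence the label has a constant value $v_j$ on $I_j$.

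Using \eqref{eq:label} again, and \eqref{eq:reading} for both $h_j$ and $p_j$, we find $|h_j(\rho)-v_jp_j(\rho)|\le5\eta$ at every pole $\rho\in I_j$. That is, $H(Z-Z^\bfv)\le5\eta$. By \eqref{eq:background}, $|Z(-q)-Z^\bfv(-q)|\le\kappa/4$ for every $q$. Therefore $|(G\bfv-\bfb)_q|\le1/2$. Since these numbers are integers, $G\bfv=\bfb$, and the formula is satisfiable.

\emph{Proof of (b).} The coefficients of $Z^\bfv$ lie in $[-1,1]$. As a last step, shift each list $A_\xi$ by $\sum_l2/(\rho_l-\xi)$. This amounts to adding $2$ to every coefficient, so it gives (b) and preserves (a) and (c). All the stated size bounds hold with $\Lambda=\kappa^{-3}$. The data are given by explicit formulas in quantities bounded by $\Lambda^{O(1)}$, with denominators at least $\Lambda^{-O(1)}$, so they can be computed as claimed.
\end{proof}

\section{Transference estimates}\label{app:transfer}

\subsection{Proof of Lemma~\ref{lem:down}}\label{app:down}

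\begin{proof}
Put $D=\tilde T-M_0=[d_{a-b}]$, $d(z)=\sum_{|l|<n}d_lz^{-l}$ and $\zeta_j=e^{ix_j}$. Function norms are taken on the unit circle.

\emph{The symbol is small.} We claim that $\|d\|_\infty\lesssim\theta\log n$. After conjugating $D$ by a diagonal unitary matrix, it suffices to bound
\[
d(1)=\sum_{a,b}\frac{D_{ab}}{n-|a-b|}.
\]
We use the identity
\[
\frac1{n-|l|}=\frac1{n-l}+\frac1{n+l}-\frac1{n+|l|},\qquad l=a-b.
\]
The first two terms give the Hilbert matrix with its rows or columns reversed. That matrix is positive definite with trace $O(\log n)$. The matrix with entries $1/(n+|l|)=\int_0^1y^{n-1}y^{|l|}\,dy$ is positive semidefinite with trace $1$. So $[1/(n-|a-b|)]$ has nuclear norm $O(\log n)$, which proves the claim.

\emph{Two basic polynomials.} Let $\Pi$ be the Fourier projection onto the span of $z,\dots,z^{n-1}$. Its norm on $L^\infty$ is $O(\log n)$, so $\eta:=\|\Pi\|\,\|d\|_\infty\lesssim\theta\log^2n$. Choose $c$ so that $\eta\le1/100$. By the contraction principle, the equations
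\[
A=1-\Pi(dA),\qquad B=z^n-\Pi(dB)
\]
have unique solutions. They are polynomials of degree at most $n$, and
\[
\|A-1\|_\infty\le2\eta,\qquad\|B-z^n\|_\infty\le2\eta,\qquad\Pi((1+d)A)=\Pi((1+d)B)=0.
\]

Let $\mathcal W$ be the space of polynomials $w$ of degree at most $n+k$ such that the coefficients of $z^{k+1},\dots,z^{n-1}$ in $(1+d)w$ vanish. We claim that
\begin{equation}\label{eq:W}
\mathcal W=\{QA-PB\colon\deg P\le k,\ \deg Q\le k\}.
\end{equation}
The right side is contained in $\mathcal W$. It has dimension $2k+2$, because $QA=PB$ implies
\[
\big(\|P\|_2^2+\|Q\|_2^2\big)^{1/2}=\|Q-z^nP\|_2\le2\eta(\|P\|_2+\|Q\|_2),
\]
and so $P=Q=0$. Next, if $w\in\mathcal W$ lies in the span of $z^{k+1},\dots,z^{n-1}$, then $\|w\|_2\le\|dw\|_2$, and so $w=0$. That span has codimension $2k+2$ among the polynomials of degree at most $n+k$. Thus $\dim\mathcal W\le2k+2$, and \eqref{eq:W} follows.

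\emph{An element of $\mathcal W$ that vanishes at the holes.} Identify a row vector $u\in\C^n$ with the polynomial $\sum_au_az^a$. The left kernel of $\tilde T$ has dimension at least $m-k$. So it contains some $u\ne0$ with $u(\zeta_j)=0$ for all $j>k+1$. Since $I+D=\tilde T+\sum_jK(x_j)$, the coefficient of $z^b$ in $(1+d)u$ is
\[
\big(u(I+D)\big)_b=\frac1n\sum_{j\le k+1}u(\zeta_j)\zeta_j^{-b},\qquad0\le b<n.
\]
Let $R(z)=\prod_{j\le k+1}(z-\zeta_j)$ and $w=uR$. For $k<b<n$, the coefficient of $z^b$ in $(1+d)w$ is $\frac1n\sum_{j\le k+1}u(\zeta_j)\zeta_j^{-b}R(\zeta_j)=0$. So $w$ is a nonzero element of $\mathcal W$ that vanishes at every $\zeta_j$.

Write $w=QA-PB$. Since $e^{-1/n}\le|\zeta_j|\le e^{1/n}$, the maximum principle shows that $|A(\zeta_j)-1|$ and $|B(\zeta_j)-\zeta_j^n|$ are at most $2e\eta$. Hence $f_j:=A(\zeta_j)/B(\zeta_j)$ satisfies $|f_j-\zeta_j^{-n}|\lesssim\eta$, and $P(\zeta_j)=f_jQ(\zeta_j)$.

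Finally, suppose that $\tilde T$ is Hermitian and the holes are real. Then $d$ is real on the circle, so $z^n\bar A$ solves the equation that defines $B$. By uniqueness, $|A|=|B|$ on the circle, and $|f_j|=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:up}}\label{app:up}

\begin{proof}
Let $\Theta(z)=z^nV(z)$. For $x=x_j+y/n$ with $|y|\le1$, we have $\Theta(e^{ix})=e^{iy}(1+\varphi_j(y))$, where $|\varphi_j|\le\eta_j$. The equation $\Theta(e^{ix})=1$ becomes $e^{-iy}-1=\varphi_j(y)$, and $|e^{-iy}-1|\ge|y|/4$ on this disk. By Rouch\'e's theorem, there is exactly one solution $\hat x_j$ in the disk, and $|\hat x_j-x_j|\le4\eta_j/n$. Put $\zeta_j=e^{i\hat x_j}$. Cauchy's estimate for $\varphi_j'$ gives
\[
\omega_j:=\frac n{\zeta_j\Theta'(\zeta_j)}=1+O(\eta_j).
\]
We define
\[
T_0:=I-\sum_j\omega_jK(\hat x_j).
\]

\emph{Rank.} Write $T_0=I-X\Omega Y$, where $X_{aj}=\zeta_j^a$, $Y_{jb}=\zeta_j^{-b}$ and $\Omega=\diag(\omega_j/n)$. Comparing the two Schur complements of $\left[\begin{smallmatrix}I&X\\Y&\Omega^{-1}\end{smallmatrix}\right]$ gives
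\[
\rank T_0=n-m+\rank(\Omega^{-1}-YX).
\]
We sum the geometric series in $YX$ and use $\zeta_j^{-n}=V(\zeta_j)$. This gives
\[
(\Omega^{-1}-YX)_{jl}=\frac{\zeta_j}{V(\zeta_l)}\cdot\frac{V(\zeta_j)-V(\zeta_l)}{\zeta_j-\zeta_l},
\]
where the last quotient means $V'(\zeta_j)$ if $j=l$. Write $V=P/Q$ in lowest terms. Up to diagonal scalings, this matrix consists of values of the polynomial $(P(z)Q(w)-P(w)Q(z))/(z-w)$, whose degree in $z$ is less than $k$. So its rank is at most $k$.

(a) Write $nx_j=2\pi l_j+\alpha_j$ and $n\hat x_j=2\pi l_j+\hat\alpha_j$. Expanding the exponentials in Taylor series gives
\[
(M_0-T_0)_{ab}=\sum_{q\ge0}\frac{i^q}{q!}\Big(\frac{a-b}n\Big)^q(C_q)_{ab},\qquad C_q:=\sum_j(\omega_j\hat\alpha_j^q-\alpha_j^q)K(2\pi l_j/n).
\]
Each $C_q$ is circulant. Its eigenvalues are zeros and the numbers $\omega_j\hat\alpha_j^q-\alpha_j^q=O(6^q\eta_j)$. Hence
\[
\|C_q\|_2\lesssim6^q\max_j\eta_j,\qquad\|C_q\|_{\rm s}\le\sqrt2\,\|C_q\|_{\rm F}\lesssim6^q\Big(\sum_j\eta_j^2\Big)^{1/2}.
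\]
Multiplying the entries by $(a-b)/n$ does not increase the sample norm. It at most doubles the spectral norm, because it is the commutator with $\diag(a/n)$. Summing over $q$ proves (a).

(b) By uniqueness of the solutions $\hat x_j$, the symmetry $x\mapsto-\bar x$ permutes them and conjugates the weights $\omega_j$. So $T_0$ is real.

(c) Now $\Theta$ is a Blaschke product of degree $n+k$. On the circle, its argument increases at the rate $z\Theta'/\Theta=n+|V'|\in[n,(1+\delta)n]$. So the equation $\Theta=1$ has exactly $n+k$ solutions $\zeta$. They all lie on the circle, and their arguments are at least $2\pi/((1+\delta)n)$ apart. Partial fractions give
\[
\frac1{1-\Theta(z)}=\sum_\zeta\frac{a_\zeta}{1-z/\zeta},\qquad a_\zeta=\frac1{\zeta\Theta'(\zeta)}\in\Big[\frac1{(1+\delta)n},\frac1n\Big].
\]
The left side is $1+O(z^n)$ at the origin. Hence $\sum_\zeta a_\zeta\zeta^{-l}$ equals $1$ for $l=0$ and vanishes for $0<l<n$. By conjugation, it also vanishes for $-n<l<0$. This says that $I=\sum_\zeta na_\zeta K(\arg\zeta)$. The matrix $T_0$ is obtained by deleting the $m$ terms with $\zeta=\zeta_j$, which proves (c).
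\end{proof}

\section{Proof of Proposition~\ref{prop:music}}\label{app:music}

\begin{proof}
In this proof, constants may depend on $\beta$, and $\|\cdot\|$ denotes either the spectral or the Frobenius norm. Let $\Phi=\Phi_n(\bfx)$, let $P_U$ be the projection onto its range, and put $F=P_U-P_W$. By \eqref{eq:sieve}, $\sigma_r(T(\bfx,\bfa))\gtrsim n$. Wedin's theorem \cite[Chapter~V]{SS} then gives $\|F\|\lesssim\|E\|/n$ when $\alpha$ is small. Define
\[
D(t)=\|(I-P_U)\bfphi(t)\|_2,\qquad\tilde D(t)=\|(I-P_W)\bfphi(t)\|_2,
\]
so that $|D(t)-\tilde D(t)|\le\|F\bfphi(t)\|_2$.

\emph{The noiseless function.} We first show, by a shift argument going back to Haraux \cite{Haraux}, that
\begin{equation}\label{eq:haraux}
D(t)\gtrsim\min\{1,\,n\dist(t,\bfx)\}.
\end{equation}
We may assume that $D(t)\le1/2$. Write $\sqrt n\,\bfphi(t)=\Phi\bfc+\bfe$ with $\|\bfe\|_2=\sqrt n\,D(t)$. Then $\|\bfc\|_2\gtrsim1$ by \eqref{eq:sieve}. Let $\ell=\lfloor(1-1/\beta)n/2\rfloor$, so that $\sigma_{\min}^2(\Phi_{n-\ell}(\bfx))\gtrsim n$. For $0\le q\le\ell$, take the $n-\ell$ entries starting at position $q$, and subtract $e^{iqt}$ times the first $n-\ell$ entries. This operation annihilates $\bfphi(t)$, and we obtain
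\[
\sum_j|c_j|^2\,|e^{iq(x_j-t)}-1|^2\lesssim D(t)^2.
\]
For $|y|\le\pi$, the average of $|e^{iqy}-1|^2$ over $0\le q\le\ell$ is $\gtrsim\min\{1,\ell^2y^2\}$. This proves \eqref{eq:haraux}.

\emph{Frequencies.} Suppose that fewer than $r$ points have been chosen, and that they lie within $1/n$ of distinct frequencies. The other frequencies have not been deleted, so the next chosen point $t$ has $\tilde D(t)\le\|F\|_2$. By \eqref{eq:haraux}, it lies within $O(\|F\|_2/n)$ of a frequency, and this distance is at most $1/n$ when $\alpha$ is small. That frequency is a new one, since otherwise $t$ would have been deleted.

By induction, we may index $\bfx^\sharp$ so that $|x_j^\sharp-x_j|\le1/n$ and $\tilde D(x_j^\sharp)\le\tilde D(x_j)$ for all $j$. Then \eqref{eq:haraux} gives
\[
n|x_j^\sharp-x_j|\lesssim D(x_j^\sharp)\le\|F\bfphi(x_j^\sharp)\|_2+\|F\bfphi(x_j)\|_2.
\]
For small $\alpha$, every frequency set on the segment from $\bfx$ to $\bfx^\sharp$ therefore has separation at least $\pi(1+\beta)/n$. By \eqref{eq:sieve}, its Fourier matrix has all singular values of order $\sqrt n$. Taking the maximum or the sum of squares over $j$, we get
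\[
n\|\diag(\bfx^\sharp-\bfx)\|\lesssim\|F\|\lesssim\|E\|/n.
\]

\emph{Amplitudes.} The rest follows \cite[Appendix~B]{FL}. Integrating the derivative of the Fourier matrix along the segment gives
\[
\|\Phi_\sharp-\Phi\|\lesssim n^{3/2}\|\diag(\bfx^\sharp-\bfx)\|\lesssim\|E\|/\sqrt n.
\]
Hence $\|T(\bfx^\sharp,\bfa)-T(\bfx,\bfa)\|\lesssim\|E\|$, and $M=T(\bfx^\sharp,\bfa)+E'$ with $\|E'\|\lesssim\|E\|$. The vector $\bfa^\sharp-\bfa$ is the diagonal of $\Phi_\sharp^\dagger E'(\Phi_\sharp^\dagger)^*$, so $\|\diag(\bfa^\sharp-\bfa)\|\lesssim\|E\|/n$. Consequently $\|T(\bfx^\sharp,\bfa^\sharp)-T(\bfx^\sharp,\bfa)\|\lesssim\|E\|$, and the triangle inequality gives the bound for the matrices.
\end{proof}

\end{document}
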